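\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title{Banach lattices on which every product extends to the Dedekind completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the separable Banach lattices \(X\) on which every positive
associative product extends to the Dedekind completion, and we do the same for
commutative products. Let \(\nu\) be the codimension of the order continuous
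part of \(X\). All products extend exactly when \(\nu=0\), that is, when \(X\)
is already Dedekind complete. All commutative products extend exactly when
\(\nu\leq1\). If \(X=C(K)\), where \(K\) contains an arc or is totally
disconnected, then all \(d\)-algebra products extend exactly when
\(\nu\leq2\). All three statements fail, or lose their converse, in the
following sense without separability: there is a nonseparable \(C(K)\) with
\(\nu=\infty\) on which every product extends.
\end{abstract}

\section{Introduction}

Huijsmans \cite[Section 7]{Huijsmans} and Wickstead
\cite[Question 4.1]{Wickstead} raised the problem of extending the
multiplication of a lattice-ordered algebra to the Dedekind completion. Ben
Amor \cite{BenAmor} found a Banach lattice \(d\)-algebra with a strong order
unit for which this is impossible. We show that \emph{every} separable Banach
lattice that is not Dedekind complete carries a product with no extension. We
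also find the exact thresholds for commutative products and, on a large class
of spaces \(C(K)\), for \(d\)-algebra products.

Scalars are real and compact spaces are Hausdorff. A \emph{product} on a Banach
lattice \(X\) is a positive associative bilinear map \(X\times X\to X\). It is
a \emph{\(d\)-product} if \(|x*y|=|x|*|y|\) for all \(x,y\). It \emph{extends}
if it has a positive associative bilinear extension to the Dedekind completion
\(X^\delta\). Every product is bounded, and multiplying it by a positive
constant does not affect extendability. So in all our examples the given norm
may be assumed submultiplicative. For standard facts on Banach lattices we
refer to \cite{AB,MN}.

The \emph{order continuous part} \(X^a\) is the closed ideal of all \(x\in X\)
for which \(|x|\geq x_\alpha\downarrow0\) implies \(\norm{x_\alpha}\to0\). Put
\[
 \nu(X)=\dim(X/X^a)\in\{0,1,2,\ldots,\infty\}.
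\]
In \(C(K)\), the ideal \(X^a\) consists of the functions that vanish at all
non-isolated points. Thus \(\nu(C(K))\) is the number of these points.

\begin{theorem}\label{thm:main}
Let \(X\) be a separable Banach lattice.
\begin{enumerate}
\item[(a)] Every product on \(X\) extends if and only if \(\nu(X)=0\), if and
only if \(X\) is Dedekind complete.
\item[(b)] Every commutative product on \(X\) extends if and only if
\(\nu(X)\leq1\). If \(\nu(X)\geq2\), there is a commutative product with
\(X^4=0\) that does not extend.
\item[(c)] Let \(X=C(K)\), where the compact metrizable space \(K\) contains an
arc or is totally disconnected. Every \(d\)-product on \(X\) extends if and
only if \(\nu(X)\leq2\).
\end{enumerate}
\end{theorem}

Here \(X^n=0\) means that all products of \(n\) factors vanish. Let \(c\) be
the lattice of convergent sequences. The three kinds of counterexample first
appear on \(c\), \(c\oplus c\) and \(c\oplus c\oplus c\), respectively, and all
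three exist on \(C[0,1]\).

The counterexamples are built in Section~\ref{sec:examples}. The extension
results are proved in Section~\ref{sec:extensions}; they need neither
separability nor the hypothesis on \(K\). That hypothesis covers all countable
and all locally connected compact metrizable spaces. We do not know whether
(c) holds for every compact metrizable \(K\).

Part (a) suggests that the extension of all products might characterize
Dedekind completeness among all Banach lattices. Theorem~\ref{thm:few} shows
that it does not. The characterization does hold for all Banach lattices if one
may add a Dedekind complete summand (Proposition~\ref{prop:stable}).

The closest earlier results are the example of Ben Amor \cite{BenAmor}, whose
underlying lattice is \(C((\N\cup\{\infty\})^2)\), and its analogue on
\(C([0,1]^2)\), due to Toumi \cite{Toumi2026}. Both are noncommutative, and the
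existence of a counterexample on either lattice is a case of (c). Extensions
are known to exist for almost \(f\)-algebras \cite{BvR}, for commutative
\(d\)-algebras \cite[Corollary 3.3]{Toumi2013}, and for commutative algebras
with order continuous multiplication \cite[Proposition 6.2]{AEG}. Those results
restrict the product, whereas ours restrict mainly the lattice.

We take from \cite{BenAmor} the idea of using positivity to force some values
of an extension and then contradicting associativity.
Theorem~\ref{thm:few} rests on the spaces with few operators of Koszmider
\cite{Koszmider} and Plebanek \cite{Plebanek}.

\section{The examples}\label{sec:examples}

\subsection{Three products}

\paragraph{Product I.}
Define positive operators on \(c\) by
\begin{equation}\label{eq:ST}
 Sx=(x_2,x_2,x_4,x_4,\ldots),\quad
 Tx=(x_1,x_1,x_3,x_3,\ldots),\quad
 Lx=(\lim x)\one.
\end{equation}
They form a semigroup: \(S^2=TS=S\), \(T^2=ST=T\), and every composition
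involving \(L\) equals \(L\). Order their linear span \(\mathcal M\) by the
coefficients of \(S,T,L\), so that \(\mathcal M\cong\R^3\). On
\(Y=\mathcal M\oplus c\) put
\[
 (R,x)(R',x')=(RR',Rx').
\]
This map is positive, and both triple products equal \((RR'R'',RR'x'')\). As a
Banach lattice, \(Y\) is isomorphic to \(c\).

\paragraph{Product II.}
Let \(S,T:E\to F\) be positive operators between Banach lattices. Let \(\ell\)
be a positive functional on \(F\) with \(\ell S=\ell T\), and call this common
functional \(m\). Put \(Y=Y_1\oplus Y_2\oplus Y_3\), where
\[
 Y_1=\R^2\oplus E,\qquad Y_2=\R\oplus F,\qquad Y_3=\R.
\]
Define a commutative positive bilinear map by
\begin{align*}
 (\alpha,\beta,x)(\alpha',\beta',x')
 &=\bigl((\alpha+\beta)(\alpha'+\beta'),\,
   (\alpha S+\beta T)x'+(\alpha'S+\beta'T)x\bigr)\in Y_2,\\
 (\alpha,\beta,x)(\gamma,y)&=\gamma\,m(x)+(\alpha+\beta)\ell(y)\in Y_3,
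\end{align*}
and \(Y_iY_j=0\) for \(i+j>3\). A triple product of elements of the summands
vanishes unless all factors lie in \(Y_1\). For
\(\xi_i=(\alpha_i,\beta_i,x_i)\) and \(\lambda_i=\alpha_i+\beta_i\), we get
\[
 (\xi_1\xi_2)\xi_3
 =\lambda_1\lambda_2m(x_3)+\lambda_1\lambda_3m(x_2)+\lambda_2\lambda_3m(x_1).
\]
This is symmetric in the three factors, so the map is associative. Clearly
\(Y^4=0\). Regard \(E\) and \(F\) as summands of \(Y\). The elements
\(a=(1,0,0)\) and \(b=(0,1,0)\) of \(Y_1\) satisfy
\begin{equation}\label{eq:II}
 ax=Sx,\qquad xb=Tx,\qquad ay=yb=\ell(y)\in Y_3\qquad(x\in E,\ y\in F).
\end{equation}

\paragraph{Product III.}
Let \(\alpha:K_1\to K_0\) and \(\beta:K_2\to K_0\) be continuous maps of
compact spaces, and let \(p\in K_1\), \(q\in K_2\) satisfy
\(\alpha(p)=\beta(q)\). On \(Y=C(K_0)\oplus C(K_1)\oplus C(K_2)\oplus\R\) put
\[
 (f,g,h,\lambda)(f',g',h',\lambda')
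 =\bigl(ff',\ g\,(f'\circ\alpha),\ (f\circ\beta)\,h',\ g(p)h'(q)\bigr).
\]
This is the usual multiplication of a triangular matrix ring. Since
\(\alpha(p)=\beta(q)\), both triple products equal
\[
 \bigl(ff'f'',\ g\,((f'f'')\circ\alpha),\ ((ff')\circ\beta)\,h'',\
 g(p)f'(\alpha(p))h''(q)\bigr).
\]
It is visibly a \(d\)-product. For this product we write \(a=(0,\one,0,0)\) and
\(b=(0,0,\one,0)\).

\subsection{Moving a product to another lattice}

Suppose that \(Y\) has a product, and that \(J:Y\to X\) and \(Q:X\to Y\) are
positive operators with \(QJ=\id\). Then
\begin{equation}\label{eq:transfer}
 x*x'=J\bigl((Qx)(Qx')\bigr)
\end{equation}
is a product on \(X\), and \(J\) is injective and multiplicative. Commutativity
and the vanishing of fourth powers of the algebra pass from \(Y\) to \(X\). So
does the \(d\)-property, if \(J\) and \(Q\) are lattice homomorphisms.

The next lemma refines the classical construction of a copy of \(c_0\) in a
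lattice without order continuous norm \cite[Section 2.4]{MN}. Let \(t_n\in c\)
be the indicator of \(\{n,n+1,\ldots\}\). The essential point for us is that
\(Jt_n\downarrow0\).

\begin{lemma}\label{lem:retract}
Let \(X\) be separable and \(e\in X_+\setminus X^a\). There are positive
operators \(J:c\to X\) and \(Q:X\to c\) with \(QJ=\id\) and
\(Jt_n\downarrow0\). Moreover, \(J\) maps into the ideal \(X_e\) generated by
\(e\), and \(Q\) vanishes on the elements disjoint from \(e\).
\end{lemma}

\begin{proof}
Take a net \(e\geq x_\alpha\downarrow0\) with norms bounded away from zero. Its
set of values has a countable norm dense subset. Choose a decreasing sequence
\((x_n)\) from the net, with \(x_n\) below the first \(n\) members of this
subset. A lower bound of the sequence is then a lower bound of the net, so
\(x_n\downarrow0\). The sequence is not norm Cauchy, since its limit would be
\(0\). After passing to a subsequence, we find \(\varepsilon>0\) and positive
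functionals \(f_n\) of norm one with \(f_n(x_n-x_{n+1})>\varepsilon\).

Identify \(X_e\) with a space \(C(\Omega)\) so that \(e=\one\). On \(X_e\), the
functional \(f_n\) is a measure \(\mu_n\) of mass at most \(\norm e\). Fix an
integer \(m>4\norm e/\varepsilon\). The set \(\{x_n-x_{n+1}\geq2/m\}\) has
\(\mu_n\)-measure at least \(\varepsilon/2\), and it is covered by the sets
\[
 F_{n,k}=\{x_{n+1}\leq k/m\}\cap\{x_n\geq(k+1)/m\}\qquad(0\leq k<m).
\]
Hence there are \(k\) and \(n_1<n_2<\cdots\) such that \(F_j=F_{n_j,k}\)
satisfies \(\mu_{n_j}(F_j)\geq\varepsilon/(2m)\). Put
\[
 g_j=(mx_{n_j}-ke)^+\wedge e,\qquad
 \varphi_j(x)=\frac1{\mu_{n_j}(F_j)}\sup_{l\in\N}\int_{F_j}(x\wedge le)\,d\mu_{n_j}
 \quad(x\in X_+).
\]
The second formula is the minimal extension of a positive functional from the
ideal \(X_e\). It defines a linear functional with
\(0\leq\varphi_j\leq(2m/\varepsilon)f_{n_j}\), which vanishes on the elements
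disjoint from \(e\). We have \(g_j\downarrow0\), because \(g_j\leq mx_{n_j}\).
On \(F_j\), the function \(g_i\) equals \(1\) if \(i\leq j\) and \(0\) if
\(i>j\). The same is therefore true of \(\varphi_j(g_i)\).

Since \(X\) is separable, we may pass to a subsequence of the pairs
\((g_j,\varphi_j)\) along which \(\varphi_j\) is weak\(^*\) convergent. Then
\(Qx=(\varphi_j(x))_j\) maps \(X\) into \(c\), and \(Qg_i=t_i\). Define
\(Jt_i=g_i\). An eventually constant sequence
\(y=(y_1,\ldots,y_n,y_n,\ldots)\) is sent to
\[
 Jy=\sum_{i<n}y_i(g_i-g_{i+1})+y_ng_n .
\]
So \(J\) is positive and \(|Jy|\leq\norm y e\). Its continuous extension to
\(c\) has the required properties.
\end{proof}

\subsection{Why these products do not extend}

We first isolate the positivity argument of \cite{BenAmor}.

\begin{lemma}\label{lem:forced}
Let \(\star\) be a positive bilinear extension to \(X^\delta\) of a product
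\(*\) on \(X\). Let \(u\in X^\delta\), \(a\in X_+\) and \(v,x_n,y_n\in X\)
satisfy
\[
 x_n\leq u\leq y_n,\qquad a*x_n\leq v\leq a*y_n,\qquad
 a*(y_n-x_n)\downarrow0 .
\]
Then \(a\star u=v\). The same holds for multiplication by \(a\) on the right.
\end{lemma}

\begin{proof}
Positivity gives \(|a\star u-v|\leq a*(y_n-x_n)\), and infima in \(X\) remain
infima in \(X^\delta\).
\end{proof}

\begin{theorem}\label{thm:sep}
Let \(X\) be separable. If \(\nu(X)\geq1\), some product on \(X\) does not
extend. If \(\nu(X)\geq2\), some commutative product with \(X^4=0\) does not
extend.
\end{theorem}

\begin{proof}
Let \(x_n\in c\) be the indicator of \(\{2,4,\ldots,2n\}\), and let
\(y_n=x_n+t_{2n+1}\). Then \(x_k\leq y_n\) for all \(k,n\), and the operators
\eqref{eq:ST} satisfy
\begin{equation}\label{eq:gap}
 Sx_n=\one-t_{2n+1},\qquad Sy_n=\one,\qquad Tx_n=0,\qquad Ty_n=t_{2n+1}.
\end{equation}

\emph{Suppose that \(\nu(X)\geq1\).}
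Let \(Y=\mathcal M\oplus c\) carry Product~I. Identify \(Y\) with \(c\) by
putting the three coordinates of \(\mathcal M\) first. Lemma~\ref{lem:retract}
and \eqref{eq:transfer} give a product on \(X\), and \(Jt_n\downarrow0\) for
the elements \(t_n\) of the summand \(c\). Assume that \(\star\) is a positive
associative extension, and put \(u=\sup_nJx_n\in X^\delta\). By \eqref{eq:gap}
and Lemma~\ref{lem:forced},
\[
 J(S)\star u=J\one,\qquad J(T)\star u=0.
\]
Since \(LS=L=LT\) and \(L\one=\one\), we obtain
\[
 J\one=J(L)\star(J(S)\star u)=J(L)\star u=J(L)\star(J(T)\star u)=0.
\]
This contradicts the injectivity of \(J\).

\emph{Suppose that \(\nu(X)\geq2\).}
The Archimedean lattice \(X/X^a\) is not totally ordered. So there is \(x\in X\)
with \(x^+,x^-\notin X^a\). Apply Lemma~\ref{lem:retract} to these two disjoint
elements. The resulting operators satisfy \(Q_1J_2=Q_2J_1=0\). Hence
\(J(y,y')=J_1y+J_2y'\) and \(Q=(Q_1,Q_2)\) satisfy \(QJ=\id\) on \(c\oplus c\).

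Take Product~II with \(E=F=c\), with \(S,T\) from \eqref{eq:ST}, and with
\(\ell=\lim\). Identify each of \(Y_1\) and \(Y_2\oplus Y_3\) with \(c\), putting
the extra coordinates first, and move the product to \(X\) by
\eqref{eq:transfer}. Regard \(x_n,y_n\) as elements of \(E\), and put
\(u=\sup_nJx_n\). For any positive bilinear extension \(\star\),
Lemma~\ref{lem:forced}, \eqref{eq:II} and \eqref{eq:gap} give
\(Ja\star u=J\one_F\) and \(u\star Jb=0\). Since \(\ell(\one_F)=1\),
\[
 (Ja\star u)\star Jb=J(\one_Fb)\neq0=Ja\star(u\star Jb).\qedhere
\]
\end{proof}

The exponent \(4\) is best possible. Let \(I\) be the ideal generated by \(X\)
in \(X^{**}\), with the Arens product. Kantorovich's extension theorem gives
positive operators \(j:X^\delta\to I\) and \(k:I\to X^\delta\) that fix \(X\).
Then \(u\star v=k(ju\cdot jv)\) is a positive bilinear extension. If \(X^3=0\),
its triple products are dominated by triple products in \(X\). They all vanish,
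so \(\star\) is associative.

\begin{theorem}\label{thm:d}
Let \(K\) be a compact metrizable space with at least three non-isolated
points. If \(K\) contains an arc or is totally disconnected, then some
\(d\)-product on \(C(K)\) does not extend.
\end{theorem}

\begin{proof}
Let \(\Lambda=[-1,1]\) in the first case and
\(\Lambda=\{0\}\cup\{\pm1/n:n\in\N\}\) in the second. We find disjoint nonempty
open sets \(U_0,\ldots,U_3\subset K\) and, for \(j=0,1,2\), continuous maps
\(i_j:\Lambda\to U_j\) and \(r_j:U_j\to\Lambda\) such that
\[
 r_j\circ i_j=\id,\qquad r_j^{-1}(0)\text{ has empty interior}.
\]

If \(K\) contains an arc, let the \(U_j\) be disjoint neighbourhoods of four
disjoint subarcs, and let \(i_j\) parametrize the subarc in \(U_j\). Tietze's
theorem gives \(r:K\to[-1,1]\) with \(r\circ i_j=\id\). The interior \(O\) of
\(r^{-1}(0)\) misses the subarc, because \(0\) is not isolated in \(\Lambda\).
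So we can take \(r_j=r+\min\{1,\operatorname{dist}(\cdot,K\setminus O)\}\) on
\(U_j\).

If \(K\) is totally disconnected, take the \(U_j\) clopen, with a non-isolated
point \(z_j\in U_j\) for \(j=0,1,2\). Write \(U_j\setminus\{z_j\}\) as the union
of a sequence of disjoint nonempty clopen sets converging to \(z_j\). Let
\(r_j\) take the values \(1,-1,\frac12,-\frac12,\ldots\) on these sets and \(0\)
at \(z_j\). Let \(i_j\) choose one point in each fibre of \(r_j\).

Now let \(Y\) carry Product~III with \(K_0=K_1=K_2=\Lambda\),
\(\alpha(s)=|s|\), \(\beta(s)=-|s|\) and \(p=q=0\). Choose \(t\in U_3\). Choose
a continuous \(w:K\to[0,1]\), with support in \(\bigcup U_j\), that equals
\(1\) at \(t\) and on each \(i_j(\Lambda)\). Let \(J(f_0,f_1,f_2,\lambda)\) be
\(w\,(f_j\circ r_j)\) on \(U_j\) for \(j\leq2\), \(\lambda w\) on \(U_3\), and
\(0\) elsewhere. Let \(Qf=(f\circ i_0,f\circ i_1,f\circ i_2,f(t))\). These are
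lattice homomorphisms with \(QJ=\id\). So \eqref{eq:transfer} is a
\(d\)-product on \(C(K)\).

In the summand \(C(K_0)\), put
\[
 x_n(s)=\min\{1,ns^+\},\qquad y_n(s)=x_n(s)+(1-n|s|)^+ .
\]
Then \(x_k\leq y_n\) for all \(k,n\). Also \(ay_n=a\) and \(x_nb=0\). The
functions \(J(a(y_n-x_n))\) and \(J((y_n-x_n)b)\) decrease pointwise to \(0\)
outside \(r_1^{-1}(0)\) and \(r_2^{-1}(0)\), respectively. So both sequences
have infimum \(0\) in \(C(K)\). Let \(u=\sup_nJx_n\in C(K)^\delta\). By
Lemma~\ref{lem:forced}, every positive bilinear extension satisfies
\(Ja\star u=Ja\) and \(u\star Jb=0\). Since \(ab=(0,0,0,1)\),
\[
 (Ja\star u)\star Jb=J(ab)\neq0=Ja\star(u\star Jb).\qedhere
\]
\end{proof}

\section{The extensions}\label{sec:extensions}

\subsection{Commutative products}

Product~I fails to extend because no generalized limit is invariant under both
\(S\) and \(T\). In the commutative case a suitable generalized limit always
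exists. It comes from the following form of Krein's common eigenvector theorem
\cite{KR}. A \emph{state} is a positive functional with value \(1\) at
\(\one\).

\begin{lemma}\label{lem:krein}
For a commuting family of positive operators on a nonzero space \(C(\Omega)\),
some state is an eigenvector of all the adjoints.
\end{lemma}

\begin{proof}
Take a minimal nonempty weak\(^*\) compact convex set \(\Sigma\) of states such
that every adjoint maps \(\Sigma\) into \([0,\infty)\Sigma\). Fix \(M\) in the
family. The Schauder--Tychonoff theorem, applied to
\(\varphi\mapsto(\varphi+M^*\varphi)/(1+\varphi(M\one))\), gives an eigenvector
of \(M^*\) in \(\Sigma\). By commutativity, the eigenvectors in \(\Sigma\) with
the same eigenvalue form a set of the same kind. This set is all of \(\Sigma\).
\end{proof}

\begin{theorem}\label{thm:comm}
Let \(X\) be any Banach lattice with \(\nu(X)=1\). Every commutative product on
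\(X\) extends to a commutative product on \(X^\delta\).
\end{theorem}

\begin{proof}
Let \(I\) be the ideal generated by \(X\) in \(X^{**}\). The first Arens product
is positive and associative, and \(I\) is a subalgebra. Multiplication by an
element of \(X\) is weak\(^*\) continuous. By a theorem of Scheffold
\cite{Scheffold} (see also \cite{Grobler}), the Arens extension of a
commutative product is commutative on the band of order continuous functionals
on \(X^*\). This band contains \(I\). We shall find a subalgebra of \(I\) that
contains \(X\) and is a copy of \(X^\delta\).

\emph{First, describe \(I\).}
Write \(X^a=\ker\ell\), with \(\ell\) a positive functional, and fix
\(e\in X_+\) with \(\ell(e)=1\). We let functionals on \(X\) act on \(X^{**}\)
in the usual way. The norm of \(X^a\) is order continuous, so \(X^a\) is an
ideal of \(X^{**}\). Let \(P\) be the projection onto the band it generates. Put
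\(V=P(I)\) and \(\omega=e-Pe\). For \(w\in V_+\), the elements \(b\in X^a\) with
\(0\leq b\leq w\) form an increasing net with weak\(^*\) limit \(w\). We write
\(b\uparrow w\) for this net. In particular, \(\ell\) vanishes on \(V\), and
\(\ell(\omega)=1\). We claim that
\begin{equation}\label{eq:split}
 z=Pz+\ell(z)\omega\qquad(z\in I).
\end{equation}
This holds on \(X=X^a+\R e\) and on \(V\), so it remains to check it for
\(0\leq z\leq\omega\). Let \(f\in X^*_+\). The functional
\(f_0=f-f(\omega)\ell\) is positive, since \(f_0(x)=f(Px)\) for \(x\in X\). As
\(f_0(\omega)=0\), we get \(f_0(z)=0\). Thus \(f(z)=f(\ell(z)\omega)\), which
proves the claim.

The disjoint complement of \(X^a\) in \(X\) has dimension at most one. It is
therefore contained in \(X^a\), and so it is zero. Hence the lattice
homomorphism \(P\) is injective on \(X\). The sublattice \(P(X)\) contains
\(X^a\), so it is order dense in the Dedekind complete lattice \(V\). It is also
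majorizing. Thus \(P:X\to V\) is the Dedekind completion of \(X\).

\emph{Next, pass to a quotient.}
Write \([w]\) for the class of \(w\) in \(V/X^a\). The class \(\one=[Pe]\) is a
strong order unit. It is nonzero because \(e\notin X^a\) and \(P\) is injective
on \(X\). Let \(D\) be the Hausdorff completion of \(V/X^a\) for the order-unit
seminorm. It is a nonzero space \(C(\Omega)\). Define
\[
 q:I\to D,\qquad q(z)=[Pz]-\ell(z)\one .
\]
Then \(q\) vanishes on \(X\), \(q(w)=[w]\) on \(V\), and
\(q(z)\geq-\ell(z)\one\) for \(z\geq0\). Applying the last inequality to \(z\)
and to \(x-z\) gives
\begin{equation}\label{eq:qbound}
 \norm{q(z)}\leq\ell(x)\qquad(0\leq z\leq x\in X).
\end{equation}

Let \(0\leq z\leq x\in X\) and \(w\in V_+\). For \(b\leq b'\) in the net
\(b\uparrow w\), \eqref{eq:qbound} gives
\(\norm{q(zb')-q(zb)}\leq\ell(xb')-\ell(xb)\). Since
\(\ell(xb)\uparrow\ell(xw)\), the norm limit
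\begin{equation}\label{eq:M}
 M_z[w]=\lim_{b\uparrow w}q\bigl(z(w-b)\bigr)
\end{equation}
exists. It is positive, because \(q(z(w-b))\geq-\ell(x(w-b))\one\to0\). It is
positively homogeneous in \(w\), and additive by the Riesz decomposition
property. It vanishes for \(w\in X^a\). So \eqref{eq:M} defines a positive
operator \(M_z\) on \(D\). Also, \(\norm{q(zb)}\leq\ell(xb)\) gives
\begin{equation}\label{eq:Mclose}
 \norm{M_z[w]-q(zw)}\leq\ell(xw).
\end{equation}
By linearity in \(z\), formula \eqref{eq:M} defines \(M_z\) for all \(z\in I\).
Since \(q\) vanishes on \(X\) and \(I=V+\R e\), we have
\begin{equation}\label{eq:Mx}
 M_xq(z)=q(xz)\qquad(x\in X,\ z\in I).
\end{equation}

\emph{Now show that the operators \(M_z\) commute.}
Let \(0\leq z\leq x\in X\), \(0\leq z'\leq x'\in X\) and \(w\in V_+\). Use
\eqref{eq:split} to write \(z'(w-b)=v_b+\lambda_b\omega\) with \(v_b\in V_+\).
As \(b\uparrow w\), we have \(0\leq\lambda_b\leq\ell(x'(w-b))\to0\). Therefore
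\[
 [v_b]\to M_{z'}[w],\qquad
 q(zv_b)=q\bigl(zz'(w-b)\bigr)-\lambda_bq(z\omega)\to M_{zz'}[w].
\]
By \eqref{eq:Mclose},
\[
 \norm{M_z[v_b]-q(zv_b)}\leq\ell(xv_b)\leq\ell\bigl(xx'(w-b)\bigr)\to0 .
\]
Hence \(M_zM_{z'}=M_{zz'}\). Since \(I\) is commutative, these operators
commute.

\emph{Finally, choose the subalgebra.}
Lemma~\ref{lem:krein} gives a state \(\varphi\) on \(D\) and numbers
\(\chi(z)\) with \(\varphi M_z=\chi(z)\varphi\) for all \(z\in I\). Put
\(\psi=\varphi q\) and \(Z=\ker\psi\). Then \(X\subset Z\). Let \(z\in Z\). By
\eqref{eq:Mx},
\[
 \psi(zx)=\psi(xz)=\chi(x)\psi(z)=0\qquad(x\in X).
\]
In particular \(\psi(zb)=0\) for \(b\in X^a\). So for \(w\in V_+\),
\[
 \psi(zw)=\lim_{b\uparrow w}\psi\bigl(z(w-b)\bigr)
 =\varphi(M_z[w])=\chi(z)\psi(w).
\]
These two formulas show that \(\psi(zz')=\chi(z)\psi(z')\) for all
\(z'\in I=V+X\). Thus \(Z\) is a subalgebra.

An element \(z\) lies in \(Z\) exactly when \(\ell(z)=\varphi[Pz]\). Hence
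\(P:Z\to V\) is a bijection, and its inverse \(jw=w+\varphi[w]\omega\) is
positive. The formula \(w\star w'=P(jw\cdot jw')\) defines a commutative product
on \(V\). It extends the given one, since \(jPx=x\) for \(x\in X\).
\end{proof}

\subsection{Spaces with at most two non-isolated points}

\begin{theorem}\label{thm:two}
Let \(K\) be a compact space with at most two non-isolated points. Every
\(d\)-product on \(C(K)\) extends to a \(d\)-product on \(C(K)^\delta\).
\end{theorem}

\begin{proof}
\emph{First, represent the product.}
Representations of this kind are known; see \cite{Boulabiar}. Put
\(w=\one*\one\) and \(W=\{w>0\}\). All products vanish off \(W\). For
\(t\in W\), the maps \(f\mapsto(f*\one)(t)/w(t)\) and
\(g\mapsto(\one*g)(t)/w(t)\) are unital lattice homomorphisms. So they are
evaluations at points \(\sigma t\) and \(\tau t\), which depend continuously on
\(t\). By positivity, \((f*g)(t)=0\) whenever \(f(\sigma t)=0\) or
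\(g(\tau t)=0\). It follows that
\begin{equation}\label{eq:rep}
 (f*g)(t)=w(t)f(\sigma t)g(\tau t)\qquad(t\in W).
\end{equation}
Associativity gives \(w\circ\sigma=w\circ\tau\) on \(W\). On the open set
\(U=\{t\in W:w(\sigma t)>0\}\) it also gives
\[
 \sigma\sigma=\sigma,\qquad\tau\tau=\tau,\qquad\sigma\tau=\tau\sigma.
\]
These relations imply that \(\sigma\) and \(\tau\) map \(U\) into \(U\). They
also show that \eqref{eq:rep}, with value \(0\) off \(W\), defines a
\(d\)-product on all of \(\ell^\infty(K)\). We denote it by \(*\) as well.

\emph{Next, choose ultrafilters.}
Let \(K'\) be the set of non-isolated points. Let \(C\) be the set of points of
\(K'\cap U\) fixed by \(\sigma\) or by \(\tau\). For each \(z\in K'\) we choose
a free ultrafilter \(p_z\) on \(K\) converging to \(z\), so that
\begin{equation}\label{eq:ultra}
 \theta(p_z)\text{ is principal or equals }p_{\theta z}
 \qquad(z\in C,\ \theta\in\{\sigma,\tau\}).
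\end{equation}
For \(z\notin C\) the choice is arbitrary. For \(z\in C\), start with a free
ultrafilter \(p_z\to z\) fixed by as many of \(\sigma,\tau\) as possible.
Suppose that \(\theta z=z\) and \(\theta(p_z)\) is free. Then \(\theta(p_z)\)
converges to \(z\), and it is fixed by \(\theta\) and by each of \(\sigma,\tau\)
that fixes \(p_z\). By maximality, \(\theta(p_z)=p_z\). So \eqref{eq:ultra}
holds when \(\theta z=z\). It also holds when \(\theta z\) is isolated.

It remains to consider \(z\in C\) with \(z'=\theta z\in K'\setminus\{z\}\). Then
\(z\) is fixed by the other map \(\theta'\), and \(z'\) is fixed by both maps.
Since \(K'\) has at most two points, there is at most one such pair
\((z,\theta)\). If \(\theta(p_z)\) is principal, nothing needs to be changed.
Otherwise, replace \(p_{z'}\) by \(\theta(p_z)\). This ultrafilter is fixed by
\(\theta\), and \(\theta'(p_{z'})=\theta(\theta'(p_z))\) is principal or equals
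\(p_{z'}\). Now \eqref{eq:ultra} holds in all cases.

\emph{Finally, define the extension.}
For \(F\in\ell^\infty(K)\), let \(\Pi F\) equal \(F\) at the isolated points and
\(\lim_{p_z}F\) at \(z\in K'\). Then \(\Pi\) is a lattice homomorphism and a
projection. Its range \(Z\cong\ell^\infty(K\setminus K')\) contains \(C(K)\) as
an order dense majorizing sublattice, so \(Z=C(K)^\delta\). Put
\(F\star G=\Pi(F*G)\) for \(F,G\in Z\). This map extends the given product and
satisfies \(|F\star G|=|F|\star|G|\).

We claim that \(F\star G=F*G\) on \(\sigma(W)\cup\tau(W)\). Let \(z\) be a
non-isolated point of this set. If \(w(z)=0\), both sides vanish, because
\(|F*G|\leq\norm F\norm Gw\). If \(w(z)>0\), then \(z\) lies in
\(\sigma(U)\cup\tau(U)\), so \(z\in C\). By \eqref{eq:ultra},
\(\lim_{p_z}H\circ\theta=H(\theta z)\) for \(H\in Z\) and
\(\theta\in\{\sigma,\tau\}\). Now \eqref{eq:rep} proves the claim. The product
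\(*\) uses only the values of its factors on \(\sigma(W)\cup\tau(W)\). Hence
\[
 (F\star G)\star H=\Pi(F*G*H)=F\star(G\star H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(\nu(X)=0\), the norm is order continuous and \(X\) is Dedekind complete. If
\(X\) is Dedekind complete, there is nothing to extend. With
Theorem~\ref{thm:sep}, this proves (a). Part (b) now follows from
Theorems~\ref{thm:sep} and~\ref{thm:comm}, and (c) from Theorems~\ref{thm:d}
and~\ref{thm:two}.
\end{proof}

\section{Further results}

\subsection{Separability cannot be dropped}

Plebanek \cite{Plebanek} constructed, in ZFC, an infinite connected compact
space \(K\) with the following property. Every bounded operator on \(C(K)\) has
the form \(f\mapsto gf+Wf\), with \(g\in C(K)\) and \(W\) weakly compact.
Koszmider \cite{Koszmider} had obtained such a space under the continuum
hypothesis. Since \(K\) is infinite and connected, \(C(K)\) is not Dedekind
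\(\sigma\)-complete, and \(\nu(C(K))=\infty\).

\begin{theorem}\label{thm:few}
For this space \(K\), every product on \(C(K)\) extends.
\end{theorem}

\begin{proof}
Put \(X=C(K)\). Both \(X^\delta\) and \(X^{**}\) are spaces of continuous
functions, and in this proof juxtaposition denotes their pointwise
multiplication. By the Lipecki--Luxemburg--Schep theorem \cite{AB}, a lattice
homomorphism from a majorizing sublattice into a Dedekind complete lattice
extends to a lattice homomorphism. So the inclusion of \(X\) extends to a
lattice homomorphism \(j:X^\delta\to X^{**}\). It is injective, because \(X\) is
order dense in \(X^\delta\). It is unital, so it preserves pointwise products.
Thus \(Z=j(X^\delta)\) is a sublattice that contains \(X\) and is closed under
pointwise multiplication. The second adjoint of a weakly compact operator maps
\(X^{**}\) into \(X\). Therefore
\begin{equation}\label{eq:invariant}
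 T^{**}(Z)\subset Z\qquad\text{for every bounded operator }T\text{ on }X.
\end{equation}
Let \(B\) be a product on \(X\). It is enough to prove that its Arens extension
\(B^{**}\) maps \(Z\times Z\) into \(Z\), since we can then pull it back by
\(j\).

\emph{First, split positive operators.}
Let \(Tf=gf+Wf\) be positive, with \(W\) weakly compact. In any nonempty open
set we can choose points \(s_n\) and disjoint functions \(0\leq h_n\leq\one\)
with \(h_n(s_n)=1\). A weakly compact operator on \(C(K)\) sends bounded
disjoint sequences to norm null sequences \cite[Chapter VI]{DU}. So for
\(f\geq0\),
\[
 0\leq T(fh_n)(s_n)=g(s_n)f(s_n)+o(1),\qquad T(fh_n)(s_n)\leq Tf(s_n).
\]
As the open set was arbitrary, \(0\leq gf\leq Tf\). The case \(T=0\) shows that
every bounded operator \(T\) determines its function \(g=\Delta(T)\) uniquely.
Thus \(\Delta\) is linear and positive.

\emph{Next, split the product.}
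Define successively
\begin{align*}
 Sf&=\Delta(B(f,\cdot)), & B_1(f,h)&=B(f,h)-(Sf)h,\\
 Rh&=\Delta(B_1(\cdot,h)), & B_0(f,h)&=B_1(f,h)-f(Rh).
\end{align*}
All four maps are positive, and \(B_0\leq B_1\). The operator
\(W=B_0(\cdot,\one)+B_1(\one,\cdot)\) is positive and weakly compact. For
\(F,H\in X^{**}\), iterated weak\(^*\) limits give
\[
 B^{**}(F,H)=(S^{**}F)H+F(R^{**}H)+B_0^{**}(F,H).
\]
If \(F,H\in Z\), the first two terms lie in \(Z\) by \eqref{eq:invariant}.

\emph{Finally, show that the last term lies in \(X\).}
The measures \(W^*\mu\), with \(\mu\) a probability measure, form a relatively
weakly compact set. By the Bartle--Dunford--Schwartz theorem \cite{DU}, they
are uniformly absolutely continuous with respect to one finite positive regular
measure \(\lambda\). On the band \(L^1(\lambda)\) of \(X^*\), the elements \(F\)
and \(H\) act as bounded Borel functions. Given \(\varepsilon>0\), Lusin's
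theorem therefore gives \(f,h\in X\) with \(\norm f\leq\norm F\) and
\[
 \bigl\lVert W^{**}|F-f|\bigr\rVert<\varepsilon,\qquad
 \bigl\lVert W^{**}|H-h|\bigr\rVert<\varepsilon .
\]
Positivity gives
\[
 |B_0^{**}(F,H)-B_0(f,h)|
 \leq\norm H\,W^{**}|F-f|+\norm F\,W^{**}|H-h| .
\]
Since \(X\) is closed in \(X^{**}\), it contains \(B_0^{**}(F,H)\).
\end{proof}

\subsection{Adding a Dedekind complete summand}

\begin{proposition}\label{prop:stable}
A Banach lattice \(X\) is Dedekind complete if and only if, for every Dedekind
complete Banach lattice \(H\), every commutative product on \(X\oplus H\)
extends. For \(X=C(K)\), the same holds with \(d\)-products in place of
commutative products, and it suffices to consider lattices \(H\) with a strong
order unit.
\end{proposition}

\begin{proof}
If \(X\) is Dedekind complete, so is \(X\oplus H\). Suppose that
\(X\neq X^\delta\).

The norm \(\norm z=\inf\{\norm x:|z|\leq x\in X\}\) makes \(X^\delta\) a Banach
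lattice in which \(X\) is closed. Choose a bounded functional that vanishes on
\(X\) but not at some \(u\in X^\delta\). Let \(\varphi\) and \(\psi\) be its
positive and negative parts. Take Product~II with
\[
 E=X,\quad F=X^\delta\oplus X^\delta,\quad Sx=(x,0),\quad Tx=(0,x),\quad
 \ell(v,v')=\varphi(v)+\psi(v').
\]
Then \(Y=X\oplus H\) with \(H=F\oplus\R^4\), and \(Y^\delta=X^\delta\oplus H\).
Regard \(u\) as an element of the first summand. It is the supremum of the
elements of \(X\) below it and the infimum of those above it. So every positive
bilinear extension satisfies \(a\star u=(u,0)\in F\) and
\(u\star b=(0,u)\in F\). By \eqref{eq:II},
\[
 (a\star u)\star b=\varphi(u)\neq\psi(u)=a\star(u\star b).
\]

If \(X=C(K)\), write \(X^\delta=C(G)\). The inclusion is composition with a
continuous surjection \(\pi:G\to K\), which is not injective. Choose \(p\neq q\)
with \(\pi(p)=\pi(q)\), and \(u\in C(G)\) with \(u(p)\neq u(q)\). Take
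Product~III with \(K_0=K\), \(K_1=K_2=G\) and \(\alpha=\beta=\pi\). As before,
positivity forces \(a\star u=(0,u,0,0)\) and \(u\star b=(0,0,u,0)\). The last
coordinates of \((a\star u)\star b\) and \(a\star(u\star b)\) are then \(u(p)\)
and \(u(q)\).
\end{proof}

Two choices of \(K\) give \(d\)-algebras with a strong order unit that are very
close to being Dedekind complete, but whose products do not extend. If \(K\) is
basically but not extremally disconnected, the algebra is Dedekind
\(\sigma\)-complete. If \(K\) is \(\beta\N\) with two non-isolated points
identified, the algebra has codimension one in its Dedekind completion.

\begin{thebibliography}{99}

\bibitem{AB}
C.~D. Aliprantis and O.~Burkinshaw, \emph{Positive Operators}, Springer,
Dordrecht, 2006.

\bibitem{AEG}
A.~Ayd{\i}n, E.~Emelyanov and S.~Gorokhova, Full lattice convergence on Riesz
spaces, arXiv:2004.04879.

\bibitem{BenAmor}
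M.~A. Ben Amor, A \(d\)-algebra whose product does not extend to its Dedekind
completion, arXiv:2610.07425.

\bibitem{Boulabiar}
K.~Boulabiar, Representation theorems for \(d\)-multiplications on Archimedean
unital \(f\)-rings, \emph{Comm. Algebra} 32 (2004), no.~10.

\bibitem{BvR}
G.~Buskes and A.~van Rooij, Almost \(f\)-algebras: structure and the Dedekind
completion, \emph{Positivity} 4 (2000), 233--243.

\bibitem{DU}
J.~Diestel and J.~J. Uhl, Jr., \emph{Vector Measures}, Amer. Math. Soc.,
Providence, 1977.

\bibitem{Grobler}
J.~J. Grobler, Commutativity of the Arens product in lattice ordered algebras,
\emph{Positivity} 3 (1999), 357--364.

\bibitem{Huijsmans}
C.~B. Huijsmans, Lattice-ordered algebras and \(f\)-algebras: a survey, in
\emph{Positive Operators, Riesz Spaces, and Economics}, Springer, Berlin, 1991,
151--169.

\bibitem{Koszmider}
P.~Koszmider, Banach spaces of continuous functions with few operators,
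\emph{Math. Ann.} 330 (2004), 151--183.

\bibitem{KR}
M.~G. Krein and M.~A. Rutman, Linear operators leaving invariant a cone in a
Banach space, \emph{Uspekhi Mat. Nauk} 3 (1948), no.~1, 3--95.

\bibitem{MN}
P.~Meyer-Nieberg, \emph{Banach Lattices}, Springer, Berlin, 1991.

\bibitem{Plebanek}
G.~Plebanek, A construction of a Banach space \(C(K)\) with few operators,
\emph{Topology Appl.} 143 (2004), 217--239.

\bibitem{Scheffold}
E.~Scheffold, \"Uber symmetrische Operatoren auf Banachverb\"anden und
Arens-Regularit\"at, \emph{Czechoslovak Math. J.} 48 (1998), 747--753.

\bibitem{Toumi2013}
M.~A. Toumi, On extensions of orthosymmetric lattice bimorphisms,
\emph{Math. Bohem.} 138 (2013), 425--437.

\bibitem{Toumi2026}
M.~A. Toumi, Boundary-coupling \(d\)-algebras on \(C([0,1]^2)\) and
non-extendability to the Dedekind completion, arXiv:2612.32330.

\bibitem{Wickstead}
A.~W. Wickstead, Banach lattice algebras: some questions, but very few answers,
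\emph{Positivity} 21 (2017), 803--815.

\end{thebibliography}

\end{document}
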